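# A cubic bound for rational degree, and a robust version

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every total Boolean function satisfies $\deg(f)\le D(f)\le 5\,\mathrm{rdeg}(f)^3$. This removes the logarithmic factor from the best known bound on degree in terms of rational degree. For decision tree depth in terms of rational degree alone, it lowers the exponent from 4 to 3. We also show that a polynomial relation persists when the representing polynomials are only required to be small, rather than zero, on the rejected inputs. This proves a conjecture of Kothari, Kovacs-Deak, Wang and Yang.

## 1. Introduction

Let $f:\{0,1\}^n\to\{0,1\}$ be a total function and $\bar f=1-f$. We write $D(f)$ for decision tree depth, $\deg(f)$ for degree, and $\widetilde{\deg}(f)$ for approximate degree, so that $\widetilde{\deg}(f)\le\deg(f)\le D(f)$. We use four more measures, all defined with real polynomials.

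- The *rational degree* $\mathrm{rdeg}(f)$ is the least $\max(\deg P,\deg Q)$ with $f=P/Q$ on the cube.
- The *nondeterministic degree* $\mathrm{ndeg}(f)$ is the least degree of a polynomial that is nonzero exactly on $f^{-1}(1)$.
- The *sign degree* $\deg_\pm(f)$ is the least degree of a polynomial that is positive on $f^{-1}(1)$ and negative on $f^{-1}(0)$.
- For $0\le\varepsilon<1$, the *approximate nondeterministic degree* $N_\varepsilon(f)$ is the least degree of a polynomial $p$ with $|p|\ge1$ on $f^{-1}(1)$ and $|p|\le\varepsilon$ on $f^{-1}(0)$.

If $f=P/Q$, then $P$ and $Q-P$ are nondeterministic polynomials for $f$ and $\bar f$. After rescaling, this gives $N_\varepsilon(g)\le \mathrm{ndeg}(g)\le\mathrm{rdeg}(f)$ for $g\in\{f,\bar f\}$.

### Previous results

Fortnow asked whether $\deg(f)$ is bounded by a polynomial in $\mathrm{rdeg}(f)$ [NS94]. De Wolf conjectured that $D(f)=O(\mathrm{ndeg}(f)\,\mathrm{ndeg}(\bar f))$ [Wol03]. Iyer et al. [IJK+23] answered Fortnow's question for symmetric functions, unate functions and classes of read-once formulae. They conjectured a quadratic bound in general and showed that it would be optimal.

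Kothari, Kovacs-Deak, Wang and Yang [KKWY26] answered the question for all total functions. Their bounds are, to my knowledge, the best known:

$$D(f)=O(\mathrm{rdeg}(f)^4),\qquad D(f)=O(\mathrm{rdeg}(f)^3\log n),\qquad \deg(f)=O(\mathrm{rdeg}(f)^3\log \mathrm{rdeg}(f)).$$

They also proved $\deg(f)=\widetilde O(\deg_\pm(f)^2\,\mathrm{rdeg}(f))$. A function of rational degree $d$ can depend on $2^{\Omega(d)}$ variables, as the address function does. So in terms of rational degree alone, these bounds on $D(f)$ are no better than quartic.

The same authors conjectured a robust version: for constant $\varepsilon<1$, the approximate degree of $f$ is bounded by a polynomial in $N_\varepsilon(f)$ and $N_\varepsilon(\bar f)$. Pednekar and Podder [PP26] proved this for several special classes, including symmetric and unate functions.

### New results

**Theorem 1.** Let $a=\mathrm{ndeg}(f)$ and $b=\mathrm{ndeg}(\bar f)$. Then

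$$\text{(i)}\quad D(f)\le \frac{\pi^2}{2}\,ab\,\min(a,b),\qquad\qquad \text{(ii)}\quad D(f)\le \frac{\pi^2}{2}\,\deg_\pm(f)^2\,(a+b).$$

In particular, $\deg(f)\le D(f)\le 5\,\mathrm{rdeg}(f)^3$.

This matches, up to the constant, the best known bound on $D(f)$ in terms of the larger measure $\deg(f)$, which is $O(\deg(f)^3)$ [Mid04]. Part (i) also proves de Wolf's conjecture whenever one of the two nondeterministic degrees is bounded.

**Theorem 2.** Let $0\le\varepsilon<1$, $\alpha=N_\varepsilon(f)$ and $\beta=N_\varepsilon(\bar f)$. Then

$$\widetilde{\deg}(f)\le D(f)\le \frac{6}{(1-\varepsilon)^3}\,\alpha^2\beta^2\min(\alpha,\beta)^2 .$$

This proves the robust conjecture for all total functions. The same argument shows that a function of large decision tree depth must have large sign degree, or contain a large OR, or contain a large AND.

To state this precisely, let $x^B$ denote $x$ with the bits in $B$ flipped. Let $\mathrm{or}(f)$ be the largest $t$ for which there are an input $y$ and pairwise disjoint sets $B_1,\dots,B_t$ with

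$$f(y)=0,\qquad f\big(y^{\bigcup_{j\in J}B_j}\big)=1\quad\text{for every nonempty }J\subseteq[t]. \tag{1}$$

Put $\mathrm{or}(f)=0$ if $f$ is constant. Then $\mathrm{or}(\bar f)$ measures the largest AND contained in $f$ in the same sense.

**Theorem 3.** Let $u=\mathrm{or}(f)$ and $w=\mathrm{or}(\bar f)$. Then

$$D(f)\le \deg_\pm(f)^2\,\big(u(u+1)+w(w+1)\big).$$

I do not lower the exponent 3 in the bound on $\deg(f)$. The quadratic conjectures of [Wol03] and [IJK+23] remain open.

### Method and credit

From [KKWY26] I take the idea of applying Markov's inequality at a point where a polynomial has maximum absolute value, and of using fractional packings of sensitive blocks there. Section 2 proves the versions of these known tools that we need.

There are two new ingredients.

- For Theorem 1, we define a potential on the monomials of a polynomial. It is at most the degree, whatever the number of variables, and one well-chosen query always lowers it by a fixed amount (Lemma 7).
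- For Theorems 2 and 3, monomials no longer help, because the polynomials need not vanish anywhere. We measure progress by $\mathrm{or}(f)$ instead (Lemma 9).

## 2. Known tools

We identify a real function on the cube with its multilinear polynomial, and a monomial with its set of variables. Multilinearization and restriction do not increase degree. A multilinear polynomial bounded by 1 in absolute value on $\{0,1\}^n$ obeys the same bound on $[0,1]^n$.

A *peak* of a nonzero polynomial $P$ is a point of the cube that maximizes $|P|$.

We use Markov's inequality in the following form: if a univariate polynomial $r$ of degree at most $d$ satisfies $|r|\le1$ on $[0,1]$, then $|r'|\le 2d^2$ on $[0,1]$.

**Lemma 4** (after [NS94, KKWY26]). Let $x$ be a peak of a nonzero polynomial $P$ of degree at most $d$, and let $0\le\varepsilon<1$. Suppose $B_1,\dots,B_m$ are pairwise disjoint and $P(x^{B_j})/P(x)\le\varepsilon$ for all $j$. Then $m\le 2d^2/(1-\varepsilon)$.

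*Proof.* After negating variables and rescaling, assume $x=0$ and $P(0)=1$. Let $R$ be the multilinear polynomial that equals $P(\sum_j z_j\mathbf 1_{B_j})$ for $z\in\{0,1\}^m$. Then $\deg R\le d$ and $|R|\le1$ on $[0,1]^m$.

Put $r(t)=R(t,\dots,t)$. Then $|r|\le1$ on $[0,1]$, and

$$r'(0)=\sum_{j=1}^m\big(P(\mathbf 1_{B_j})-1\big)\le-m(1-\varepsilon).$$

Markov's inequality finishes the proof. ∎

The next lemma allows the sets to overlap. Its Chebyshev substitution follows Anshu, Ben-David and Kundu [ABK21].

**Lemma 5.** Let $x$ be a peak of a nonzero polynomial $P$ of degree at most $d$, where $d\ge1$. Let $B$ be a random subset of $[n]$ that always satisfies $P(x^B)/P(x)\le0$. Then

$$\max_i\Pr[i\in B]\ \ge\ \frac{2}{\pi^2d^2}.$$

*Proof.* Again assume $x=0$ and $P(0)=1$. Write $\gamma=\max_i\Pr[i\in B]$. The set $B$ is never empty, so $\gamma>0$.

By continuity we may assume that all probabilities are rational. Then $B$ is uniform on a list $B_1,\dots,B_m$, with repetitions allowed, and each $i$ lies in at most $L=\gamma m$ sets of the list. By repeating the list we can make $L$ arbitrarily large.

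Let $k=\lceil\pi\sqrt L/2\rceil$, let $T_k$ be the Chebyshev polynomial of degree $k$, and put

$$h(s)=\tfrac12\Big(1-T_k\big(1-s\,(1-\cos(\pi/k))\big)\Big).$$

Then $h(0)=0$ and $h(1)=1$. Also $1-\cos(\pi/k)\le\pi^2/(2k^2)\le2/L$. So for $0\le s\le L$ the argument of $T_k$ lies in $[-1,1]$, and hence $h(s)\in[0,1]$.

For $z\in\{0,1\}^m$ define

$$R(z)=P\Big(h\big(\textstyle\sum_{j:\,1\in B_j}z_j\big),\ \dots,\ h\big(\sum_{j:\,n\in B_j}z_j\big)\Big).$$

We have $\deg R\le dk$, $|R|\le1$ on $\{0,1\}^m$, and $R(0)=1$. At the $j$th unit vector, $R$ takes the value $P(\mathbf 1_{B_j})\le0$.

Lemma 4, applied to $R$ with singleton sets and $\varepsilon=0$, gives $m\le2d^2k^2$. Thus $\gamma=L/m\ge L/(2d^2k^2)$. Now let $L\to\infty$. ∎

**Lemma 6** (Nisan and Smolensky; see [BdW02, KKWY26]). Let $M$ be an inclusion-maximal monomial of a nonzero polynomial $q$. For every input $x$ there is a set $B\subseteq M$ with $q(x^B)\ne0$.

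*Proof.* Fix the variables outside $M$ as in $x$. No monomial of $q$ strictly contains $M$, so the coefficient of $M$ is unchanged. The restricted multilinear polynomial is therefore nonzero, and so it is nonzero at some point of $\{0,1\}^M$. ∎

## 3. The potential

A *complex* is a nonempty family $K$ of subsets of $[n]$ that is closed under taking subsets. Write $K-i=\{S\in K:i\notin S\}$. For $\theta>0$ define

$$\Phi_\theta(K)=\max_{\mu}\ \sum_{i=1}^n\min\Big(\theta,\ \Pr_{S\sim\mu}[i\in S]\Big),$$

where $\mu$ ranges over probability distributions on $K$. The maximum exists by compactness. Directly from the definition,

$$0\le\Phi_\theta(K)\le\max_{S\in K}|S|,\qquad\qquad K'\subseteq K\ \Rightarrow\ \Phi_\theta(K')\le\Phi_\theta(K). \tag{2}$$

**Lemma 7.** Suppose that for every distribution on the inclusion-maximal sets of $K$, some element is included with probability greater than $\theta$. Then there is an $i$ such that

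$$\Phi_\theta(K-i)\le\Phi_\theta(K)-\theta .$$

*Proof.* Take a distribution $\mu$ attaining $\Phi_\theta(K)$. Replacing each set by a maximal set containing it does not decrease the objective. So we may assume that $\mu$ is supported on maximal sets. Let $v_j=\Pr_{S\sim\mu}[j\in S]$, and choose $i$ with $v_i>\theta$.

Define the concave function

$$G(y)=\sum_{j\ne i}\min(\theta,y_j).$$

Then $\Phi_\theta(K)=\theta+G(v)$.

Let $\mu'$ attain $\Phi_\theta(K-i)$, and let $v'$ be its vector of inclusion probabilities. Since $v'_i=0$, we have $\Phi_\theta(K-i)=G(v')$.

Choose $t\in(0,1)$ so small that $(1-t)v_i>\theta$. The mixture $(1-t)\mu+t\mu'$ is a distribution on $K$, and coordinate $i$ still contributes $\theta$ to its objective. By the optimality of $\mu$ and the concavity of $G$,

$$\theta+G(v)\ \ge\ \theta+G\big((1-t)v+tv'\big)\ \ge\ \theta+(1-t)G(v)+tG(v').$$

Hence $G(v')\le G(v)=\Phi_\theta(K)-\theta$. ∎

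For a polynomial $q$, let $K(q)$ consist of the empty set and all subsets of monomials of $q$. Put $\Phi_\theta(q)=\Phi_\theta(K(q))$. If $q\neq0$, the maximal sets of $K(q)$ are exactly the maximal monomials of $q$.

Every monomial of a restriction $q|_{x_i=c}$ has the form $S\setminus\{i\}$ for some monomial $S$ of $q$. Therefore

$$K(q|_{x_i=c})\subseteq K(q)-i\qquad\text{for both }c\in\{0,1\}. \tag{3}$$

In particular, restricting a variable never increases $\Phi_\theta(q)$.

**Lemma 8.** Let $P$ and $q$ be nonzero polynomials with $\deg P\le d$, where $d\ge1$, and let $x$ be a peak of $P$. Suppose that $P(y)/P(x)\le0$ whenever $q(y)\ne0$. If $0<\theta<2/(\pi^2d^2)$, then some variable $x_i$ of $q$ satisfies

$$\Phi_\theta(q|_{x_i=c})\le\Phi_\theta(q)-\theta\qquad\text{for both }c\in\{0,1\}.$$

*Proof.* By Lemma 6, each maximal monomial $M$ of $q$ contains a set $B_M$ with $q(x^{B_M})\neq0$. By hypothesis, $P(x^{B_M})/P(x)\le0$. For any distribution on maximal monomials, Lemma 5 gives an index $j$ with

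$$\Pr[j\in M]\ge\Pr[j\in B_M]\ge\frac{2}{\pi^2d^2}>\theta .$$

So Lemma 7 applies to $K(q)$. The claim follows from (2) and (3). ∎

## 4. Proof of Theorem 1

Assume that $f$ is nonconstant, so $a,b,\deg_\pm(f)\ge1$. Let $p$ and $q$ be nondeterministic polynomials for $f$ and $\bar f$, of degrees $a$ and $b$.

At each node of a decision tree, we restrict $f$ and all polynomials to the subcube given by the answers so far. Peaks are taken within that subcube. The tree stops when the restricted $f$ is constant. At every other node, the restrictions of $p$ and $q$ are both nonzero.

**Part (i).** Fix $0<\theta<2/(\pi^2a^2)$. At a non-leaf node, $p$ vanishes wherever $q$ does not. So Lemma 8 applies with $P=p$ and $d=a$. Query the variable that it provides.

By (2), the potential $\Phi_\theta(q)$ starts at no more than $b$ and is never negative. It falls by at least $\theta$ with each query, whatever the answer. Hence $D(f)\le b/\theta$.

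Letting $\theta$ increase to $2/(\pi^2a^2)$ gives $D(f)\le\frac{\pi^2}{2}a^2b$. The same argument for $\bar f$ gives $D(f)\le\frac{\pi^2}{2}ab^2$.

**Part (ii).** Let $P$ be a sign representation of degree $\sigma=\deg_\pm(f)$, and fix $0<\theta<2/(\pi^2\sigma^2)$. At a non-leaf node, let $x$ be a peak of $P$.

- If $f(x)=1$, then $P(y)/P(x)<0$ whenever $q(y)\neq0$. Query the variable that Lemma 8 provides for $q$.
- If $f(x)=0$, then $P(y)/P(x)<0$ whenever $p(y)\neq0$. Query the variable that Lemma 8 provides for $p$.

In either case, one of $\Phi_\theta(p)$ and $\Phi_\theta(q)$ falls by at least $\theta$, and the other does not increase. Their sum starts at no more than $a+b$. Hence $D(f)\le(a+b)/\theta$, and we let $\theta$ increase to $2/(\pi^2\sigma^2)$.

The last statement of the theorem follows from (i), since $a,b\le\mathrm{rdeg}(f)$ and $\pi^2/2<5$. ∎

## 5. Proofs of Theorems 2 and 3

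The quantity $\mathrm{or}(f)$ does not increase under restriction, and it is at least 1 when $f$ is nonconstant. Call a set $B$ *sensitive at* $x$ if $f(x^B)\ne f(x)$.

**Lemma 9.** Let $f$ be nonconstant and $f(x)=1$. Suppose that every family of pairwise disjoint sensitive sets at $x$ has at most $k$ members. Then there is a set $T$ of at most $k\cdot\mathrm{or}(f)$ variables such that every function $g$ obtained from $f$ by fixing the variables in $T$ satisfies

$$\mathrm{or}(g)\le\mathrm{or}(f)-1.$$

*Proof.* The set $T$ will be Nisan's certificate for $x$ [Nis91].

Let $B$ be an inclusion-minimal sensitive set at $x$. Then $f(x^B)=0$. By minimality, flipping any nonempty subset of $B$ in $x^B$ gives a 1-input. So $y=x^B$ and the singletons of $B$ satisfy (1), and therefore $|B|\le\mathrm{or}(f)$.

Take a maximal family of pairwise disjoint minimal sensitive sets at $x$, and let $T$ be its union. Then $|T|\le k\cdot\mathrm{or}(f)$. Moreover,

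$$f(x')=1\quad\text{for every }x'\text{ that agrees with }x\text{ on }T. \tag{4}$$

Otherwise the set on which $x'$ and $x$ differ would contain a minimal sensitive set disjoint from $T$, contradicting maximality.

Now let $g$ be obtained by fixing $T$ in any way. If $g$ is constant, then $\mathrm{or}(g)=0\le\mathrm{or}(f)-1$.

Otherwise let $t=\mathrm{or}(g)$, and take $y,B_1,\dots,B_t$ satisfying (1) for $g$. Extend $y$ to an input of $f$ using the fixed values on $T$. Define

$$B_{t+1}=\{i\in T:\ y_i\ne x_i\}.$$

This set is disjoint from $B_1,\dots,B_t$, which lie outside $T$. Consider any nonempty $J\subseteq[t+1]$, and flip $\bigcup_{j\in J}B_j$ in $y$.

- If $t+1\notin J$, the result is a 1-input by (1) for $g$.
- If $t+1\in J$, the result agrees with $x$ on $T$, so it is a 1-input by (4).

Since $f(y)=0$, this shows $\mathrm{or}(f)\ge t+1$. ∎

### Proof of Theorem 3

Let $P$ be a sign representation of degree $\sigma=\deg_\pm(f)$. The decision tree works in rounds.

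While the current restriction $g$ of $f$ is nonconstant, take a peak $x$ of the restricted $P$. By Lemma 4 with $\varepsilon=0$, there are at most $2\sigma^2$ pairwise disjoint sensitive sets for $g$ at $x$. Apply Lemma 9 to $g$ if $g(x)=1$, and to $\bar g$ if $g(x)=0$. Query the resulting set $T$.

A round of the first kind costs at most $2\sigma^2\,\mathrm{or}(g)$ queries and strictly lowers $\mathrm{or}(g)$. A round of the second kind costs at most $2\sigma^2\,\mathrm{or}(\bar g)$ queries and strictly lowers $\mathrm{or}(\bar g)$. Neither quantity ever increases. So the number of queries on any path is at most

$$2\sigma^2\Big(\sum_{j=1}^u j+\sum_{j=1}^w j\Big)=\sigma^2\big(u(u+1)+w(w+1)\big).\qquad∎$$

### Proof of Theorem 2

Assume that $f$ is nonconstant, so $\alpha,\beta\ge1$. Let $p$ and $q$ be polynomials of degrees $\alpha$ and $\beta$ witnessing $N_\varepsilon(f)$ and $N_\varepsilon(\bar f)$. Put

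$$k=\frac{2\alpha^2}{1-\varepsilon},\qquad U=\frac{2\beta^2}{1-\varepsilon},\qquad u=\mathrm{or}(f).$$

*Step 1: $u\le U$.* Take $y,B_1,\dots,B_u$ as in (1). For $z\in\{0,1\}^u$ define

$$Q(z)=q\big(y^{\bigcup_{j:\,z_j=1}B_j}\big).$$

The sets $B_j$ are disjoint, so each input bit of $q$ is a constant, some $z_j$, or some $1-z_j$. Hence $\deg Q\le\beta$.

By (1), $|Q(0)|\ge1$ and $|Q(z)|\le\varepsilon$ for all $z\ne0$. Thus $0$ is a peak of $Q$, and Lemma 4 with singleton sets gives $u\le U$.

*Step 2: the decision tree.* While the current restriction $g$ of $f$ is nonconstant, take a peak $x$ of the restricted $p$. The subcube contains a 1-input, so $|p(x)|\ge1$, and therefore $g(x)=1$.

Every set $B$ that is sensitive for $g$ at $x$ satisfies $|p(x^B)|\le\varepsilon\le\varepsilon|p(x)|$. By Lemma 4, at most $k$ such sets can be pairwise disjoint. Query the set $T$ given by Lemma 9.

This round costs at most $k\cdot\mathrm{or}(g)$ queries and strictly lowers $\mathrm{or}(g)$. Since $u\le U$ and $U\ge2$,

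$$D(f)\le k\,\frac{u(u+1)}2\le\frac34\,kU^2=\frac{6\,\alpha^2\beta^4}{(1-\varepsilon)^3}.$$

Applying the same argument to $\bar f$ exchanges $\alpha$ and $\beta$. The smaller of the two bounds is the one claimed. ∎

## 6. How far the bounds are from optimal

Let $F_{t,r}=\mathrm{AND}_t\circ\mathrm{OR}_r$ with $t\ge2$. It has $\deg(F_{t,r})=D(F_{t,r})=tr$. The polynomials

$$\prod_{j\le t}\sum_{l\le r}x_{jl}\qquad\text{and}\qquad\sum_{j\le t}\prod_{l\le r}(1-x_{jl})$$

show that $\mathrm{ndeg}(F_{t,r})\le t$ and $\mathrm{ndeg}(\overline{F_{t,r}})\le r$.

By [BCWZ99], the negation of $\mathrm{OR}_r$ can be approximated pointwise within $1/(3t)$ in degree $O(\sqrt{r\log t})$. Sum $t$ such approximations, one for each block. The sum has absolute value at most $1/3$ on the 1-inputs of $F_{t,r}$, and it is at least $2/3$ on the 0-inputs. Hence $\deg_\pm(F_{t,r})$ and $N_{1/2}(\overline{F_{t,r}})$ are both $O(\sqrt{r\log t})$. This sign-degree estimate also appears in [KKWY26].

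**Neither exponent in Theorem 1(ii) can be lowered.** The function $\mathrm{OR}_r$ has sign degree 1, $a+b\le r+1$ and $D=r$, which settles the exponent of $a+b$. The function $F_{r,r}$ has sign degree $O(\sqrt{r\log r})$, $a+b\le2r$ and $D=r^2$, which settles the exponent of the sign degree.

**The robust analogue of the quadratic conjecture is false.** Write $N(f)=\max(N_{1/2}(f),N_{1/2}(\bar f))$. With $r=\lceil t^2/\log t\rceil$, the function $F_{t,r}$ has $N=O(t)$ and degree at least $t^3/\log t$. So a proof of $\deg(f)=O(\mathrm{rdeg}(f)^{3-\delta})$, for any $\delta>0$, could not tolerate constant error on the rejected inputs.

**The best exponent for $D(f)$ in Theorem 2 lies between 4 and 6.** Rescaling approximating polynomials for $f$ and $\bar f$ by $3/2$ shows that $N(f)\le\widetilde{\deg}(f)$. There are total functions with $D(f)\ge\widetilde{\deg}(f)^{4-o(1)}$ [ABB+17].
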